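\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\CC{\mathbb{C}}
\def\RR{\mathbb{R}}
\def\calR{\mathcal{R}}
\def\calO{\mathcal{O}}
\def\eps{\varepsilon}
\def\dbar{\overline{\partial}}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[$H$--principles for arbitrary open holomorphic relations]{$H$--principles for arbitrary open holomorphic partial differential relations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Giraldo and S\'anchez-Arellano proved local $h$--principles for those open holomorphic partial differential relations over a Stein manifold whose realifications satisfy a smooth $h$--principle. We remove this hypothesis by proving a holomorphic holonomic approximation theorem. Every Stein manifold of finite type has a compact topological skeleton along which all open holomorphic relations, of all orders and in all holomorphic submersions, satisfy the full $h$--principle for germs. No set with this property can contain a rectifiable arc. On an arbitrary Stein manifold $B$ of dimension $n$, every formal solution of an open holomorphic relation can be deformed, by an arbitrarily small homotopy, into one that is holonomic on a dense Stein open set diffeotopic to $B$, whose complement has Hausdorff dimension at most $2n-1$. This bound is optimal for every $B$.
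\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Since the work of Whitney, Nash, Smale and Hirsch it has been known that many geometric problems have no obstructions other than topological ones. In Gromov's language \cite{Gr}, the corresponding differential relations satisfy the $h$--principle: their formal solutions can be deformed into genuine ones. For open relations there are two main criteria. Convex integration applies to ample relations. Holonomic approximation \cite{EM} solves any open relation near a slightly wiggled copy of a polyhedron of positive codimension.

On a Stein manifold $B$, some special holomorphic relations can be solved globally. This is the case for immersions and submersions into Euclidean spaces; see \cite{Gr}, \cite{F03} and, for equal dimensions, the recent preprint \cite{Eq}. For a general relation the maximum principle forces one to replace $B$ by a Stein open subset diffeotopic to it. Forstneri\v{c} and Slapar \cite{FS} showed that this suffices for holomorphic maps and for maps of maximal rank (see also \cite[Theorem 8.43]{CE}), and Forstneri\v{c} \cite{F20} did the same for complex contact forms.

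The most general result of this kind that we know of is due to Giraldo and S\'anchez-Arellano \cite{GS}. They consider an open holomorphic relation $\calR$ in the jets of a vector bundle, and its \emph{realifications}, which are the smooth relations that $\calR$ induces on the totally real submanifolds of maximal dimension. They assume that every realification satisfies a relative to domain $h$--principle. Their main theorem \cite[Theorem 3.1]{GS} then gives the $h$--principle for germs along any adapted skeleton of a Stein manifold of finite type. In arbitrary type they obtain solutions on a thin Stein open set diffeotopic to $B$ \cite[Theorems 3.7 and 3.9]{GS}. The parametric and $C^0$--dense versions require the corresponding property of the realifications. In practice the hypothesis is checked by convex integration, and it fails for conditions as simple as $|df|<1$.

In this article we show that openness alone is enough. Our results hold for relations of any order in the jets of any holomorphic submersion $X\to B$. They are always parametric and relative to parameter, and the homotopies can be taken small in the whole jet space.
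\begin{itemize}
\item If $B$ has finite type, there is one compact skeleton along which \emph{all} open holomorphic relations satisfy the full $h$--principle for germs (Theorem \ref{thm:skeleton} and Corollary \ref{cor:finite}).
\item If $B$ is arbitrary, every formal solution can be made holonomic on a Stein open set diffeotopic to $B$. Far from being thin, this set has a complement of Hausdorff dimension at most $2\dim_\CC B-1$ (Theorem \ref{thm:arbitrary}).
\end{itemize}
The skeleton in the first statement is not a union of smooth discs, and this cannot be avoided. The bound in the second cannot be lowered. Both facts are shown in Proposition \ref{prop:sharp}. One question is left open: for Stein manifolds of infinite type we do not construct a skeleton independent of the formal solution.

The proofs go handle by handle, and each handle is treated as follows.
\begin{enumerate}
\item Change the plurisubharmonic Morse function so that it becomes constant along most of the descending disc.
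\item Corrugate the disc into a product of sine curves, and let the plurisubharmonic function follow the corrugation.
\item On the corrugated disc, write down a function with nearly prescribed derivatives of order $m$ and small derivatives of lower order.
\item Make this function holomorphic, and repeat with $m+1$.
\end{enumerate}

Several of the ideas involved come from earlier work. The corrugation is modelled on the wiggling of Eliashberg and Mishachev \cite{EM}. Sections whose lower order jets vanish play a similar role in the work of \'Alvarez-Gavela \cite{AG}. Step (1) is a variant of Eliashberg's surrounding theorem \cite{El}, \cite[Chapter 8]{CE}, with a function that is flat along the disc as in \cite{F03}; we prove it because we need its explicit form. Step (4) is the argument of H\"ormander and Wermer \cite{HW}, and the passage to infinitely many handles follows \cite{FS} and \cite{CE}. In one variable, approximation of unrelated functions by a polynomial and its derivatives goes back to Bishop \cite{Bi}. Cores that are nested intersections of Stein sets appear in the work of Gompf \cite{Go}. For smooth relations solved on open dense sets, see B\"ar and Hanke \cite{BH}.

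Section \ref{sec:defs} fixes the terminology, and Section \ref{sec:statements} contains the statements. The approximation theorem over a compact Stein domain is established in Section \ref{sec:approx}, and the Theorems are deduced from it in Section \ref{sec:proofs}. Section \ref{sec:applications} gives applications to almost isometric immersions, closed forms and distributions.

\section{Holomorphic relations, Stein domains and skeletons}\label{sec:defs}

Throughout, $B$ is a Stein manifold of dimension $n\ge1$ with a fixed Riemannian metric, and $P$ denotes a compact metrizable space of parameters.

\subsection{Holomorphic partial differential relations}\hfill

Let $X\to B$ be a holomorphic submersion, and let $X^{(r)}_\CC$ be the manifold of $r$--jets of its local holomorphic sections. A continuous section of $X^{(r)}_\CC$ is \emph{holonomic} on an open set if it equals $j^rf$ there for a holomorphic section $f$ of $X$.

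An \emph{open relation} is an open set $\calR\subset P\times X^{(r)}_\CC$. An open subset of $X^{(r)}_\CC$ is identified with its product with $P$. A \emph{family of formal solutions} over an open set $B'\subset B$ is a family of sections $\sigma_p:B'\to X^{(r)}_\CC$, continuous on $P\times B'$, such that $(p,\sigma_p(x))\in\calR$ for all $p$ and $x$.

\begin{definition}\label{def:hol}
Let $\sigma$ be a family of formal solutions over $B'$, and let $\Omega\subset B'$ be open. A \emph{holonomization of $\sigma$ over $\Omega$} is a homotopy $\sigma_{p,t}$, $t\in[0,1]$, of families of formal solutions over $B'$ such that, for every $p\in P$:
\begin{enumerate}
\item $\sigma_{p,0}=\sigma_p$, and $\sigma_{p,1}$ is holonomic on $\Omega$;
\item if $\sigma_p$ is holonomic on $\Omega$, then $\sigma_{p,t}=\sigma_p$ for all $t$;
\item on any open subset of $\Omega$ where $\sigma_p$ is holonomic (respectively, holomorphic), so are all the $\sigma_{p,t}$.
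\end{enumerate}
\end{definition}

\begin{remark}\label{rem:small}
Any open neighbourhood of the image of $\sigma$ in $P\times X^{(r)}_\CC$ is an open relation. A statement about all open relations therefore includes the assertion that the homotopy can be taken arbitrarily small in the fine $C^0$--topology of sections of $X^{(r)}_\CC$.
\end{remark}

\subsection{Pairs of Stein domains}\hfill

We write \emph{spsh} for smooth and strongly plurisubharmonic. A \emph{Stein domain} is an $\calO(B)$--convex compact domain in $B$ with smooth strongly pseudoconvex boundary. It may be empty or disconnected. Besides the Oka--Weil theorem, we use the following standard facts \cite{F17}, \cite{CE}. The Stein domains are the regular sublevel sets of the spsh exhaustion functions of $B$. Every $\calO(B)$--convex compact set $L$ has a basis of neighbourhoods that are Stein domains. If $\phi$ is continuous and plurisubharmonic near such an $L$, then $L\cap\{\phi\le0\}$ is $\calO(B)$--convex.

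\begin{definition}
A \emph{pair} $(K,L)$ consists of two Stein domains with $K\subset\Int L$. A \emph{function of the pair} is an spsh function $\phi:L\setminus\Int K\to[a,b]$ with $\phi^{-1}(a)=\partial K$ and $\phi^{-1}(b)=\partial L$, and without critical points on these two sets. Its sublevel sets are always understood to include $K$.

The pair is \emph{trivial}, written $K\prec L$, if it has a function without critical points. It is \emph{elementary} if it has a function with exactly one critical point, which is nondegenerate.
\end{definition}

\begin{lemma}\label{lem:pairs}\hfill
\begin{enumerate}
\item Every pair has a Morse function with distinct critical values. The regular sublevel sets of any function of a pair are Stein domains.
\item If $(K,K')$ and $(K',L)$ are trivial, then so is $(K,L)$. If one of them is trivial and the other is elementary, then $(K,L)$ is elementary.
\item Let $L$ be a Stein domain and $K\subset\Int L$ a compact smoothly bounded domain. Let $t$ be a smooth function on $L\setminus\Int K$ without critical points, minimal exactly on $\partial K$ and maximal exactly on $\partial L$, whose sublevel sets are strongly pseudoconvex. Then $K$ is a Stein domain and $K\prec L$.
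\end{enumerate}
\end{lemma}

\begin{proof}
The regularized maximum \cite[Chapter I]{De} of two spsh functions is spsh, and its differential is a convex combination of theirs.

(1) Let $K=\{\phi_K\le0\}$ and $L=\{\phi_L\le0\}$ be regular sublevel sets of spsh exhaustions. Take the regularized maximum of $\phi_K$ and $C\phi_L+C'$ with $C\gg C'\gg0$, and perturb it away from the boundary. A sublevel set $\{\phi\le s\}$ of a function of the pair is $\calO(B)$--convex because $\max(\phi,s)$, extended by $s$ over $K$, is plurisubharmonic.

(2) Extend functions $\phi_1$ and $\phi_2$ of the two pairs slightly across $\partial K'$, and normalize them to vanish there. Multiply $\phi_2$ by a constant so that $\phi_2/\phi_1>1$ near $\partial K'$. A regularized maximum then joins $\phi_1$ to $\phi_2$ without creating critical points.

(3) For large $\lambda$ the function $\exp(\lambda t)$ is spsh, and $K$ is $\calO(B)$--convex as in (1).
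\end{proof}

\subsection{Topological skeletons and shrinkings}\hfill

\begin{definition}
A \emph{topological skeleton} of a Stein domain $L$ is a compact set $\Sigma=\bigcap_jL_j$, where $L=L_0\succ L_1\succ L_2\succ\cdots$. Suppose that $B$ has \emph{finite type}, that is, it has an spsh Morse exhaustion with finitely many critical points. A topological skeleton of $B$ is a topological skeleton of a regular sublevel set containing all these points.
\end{definition}

Like the adapted skeletons of \cite{GS}, a topological skeleton of $B$ has a basis of Stein neighbourhoods diffeotopic to $B$. Unlike them, it is not required to be a union of smooth discs.

\begin{definition}
A \emph{shrinking} of $B$ is an open set $\Omega=\bigcup_{i\ge1}K_i$, where $K_i\prec L_i$ are Stein domains with $K_i\subset\Int K_{i+1}$, $L_i\subset\Int L_{i+1}$ and $\bigcup_iL_i=B$.
\end{definition}

\begin{lemma}\label{lem:isotopy}
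A shrinking $\Omega$ is Stein and Runge in $B$. There is a smooth family of diffeomorphisms $h_t:B\to h_t(B)\subset B$, $t\in[0,1]$, with $h_0=\Id$, $h_1(B)=\Omega$ and $h_t(B)$ Stein for every $t$.
\end{lemma}

\begin{proof}
The first assertion holds because $\Omega$ is exhausted by $\calO(B)$--convex compact sets. For each $i$ choose a diffeotopy of $B$ that takes $L_i$ onto $K_i$ and is supported in $\Int L_{i+1}\setminus K_{i-1}$, where $K_0=\emptyset$. Perform these diffeotopies one after the other during the time interval $[0,1)$. The first $i-1$ of them preserve $L_i$, the next one takes it onto $K_i$, and the later ones fix $K_i$ pointwise. So the family is eventually constant on each compact set, and it extends to $t=1$ with $h_1(B)=\Omega$. For $t<1$ we have $h_t(B)=B$.
\end{proof}

\section{Statements of the Theorems}\label{sec:statements}

\subsection{\texorpdfstring{$H$}{H}--principles for germs over a universal skeleton}\hfill

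\begin{theorem}\label{thm:skeleton}
Every Stein domain $L\subset B$ has a topological skeleton $\Sigma$ with the following property. Let $X\to B$ be any holomorphic submersion, let $\calR\subset P\times X^{(r)}_\CC$ be any open relation, $r\ge0$, and let $\sigma$ be a family of formal solutions defined near $\Sigma$. Then the restriction of $\sigma$ to any sufficiently small open neighbourhood $\Omega$ of $\Sigma$ has a holonomization over $\Omega$.

Moreover, given an $\calO(B)$--convex compact set $K\subset\Int L$, there is a topological skeleton $\Sigma\supset K$ of $L$ for which the same conclusion holds whenever $X$ is Stein and every $\sigma_p$ is holonomic near $K$.
\end{theorem}

The total space of a holomorphic vector bundle over $B$ is Stein, so the second part covers the bundles considered in \cite{GS}. By Definition \ref{def:hol} and Remark \ref{rem:small}, the first part reads as follows in the terminology of \cite[Section 2.3]{GS}.

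\begin{corollary}\label{cor:finite}
Every Stein manifold of finite type has a topological skeleton $\Sigma$ such that every open holomorphic partial differential relation satisfies the full $h$--principle over germs of $\Sigma$. This $h$--principle is parametric, relative to parameter, $C^0$--dense and weakly relative to every closed subset of $\Sigma$. Holomorphic formal solutions are deformed through holomorphic ones.
\end{corollary}

\subsection{The Theorem for Stein manifolds of arbitrary type}\hfill

\begin{theorem}\label{thm:arbitrary}
Let $B$ be a Stein manifold of dimension $n$, let $X\to B$ be a holomorphic submersion, and let $\calR\subset P\times X^{(r)}_\CC$ be an open relation. For every family $\sigma$ of formal solutions over $B$ there is a shrinking $\Omega$ of $B$ such that
\begin{enumerate}
\item $\sigma$ has a holonomization over $\Omega$;
\item $B\setminus\Omega$ has Hausdorff dimension at most $2n-1$.
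\end{enumerate}
Moreover, if $X$ is Stein and every $\sigma_p$ is holonomic near an $\calO(B)$--convex compact set $K$, then $\Omega$ can be chosen to contain $K$.
\end{theorem}

Together with Lemma \ref{lem:isotopy} and Remark \ref{rem:small}, part (1) gives all the conclusions of \cite[Theorems 3.7 and 3.9]{GS} with no assumption on the realifications. By part (2), the set $\Omega$ is dense and of full measure.

\subsection{Sharpness}\hfill

\begin{proposition}\label{prop:sharp}
Let $B$ be any Stein manifold of dimension $n$, and let $X=B\times\CC$.
\begin{enumerate}
\item If $S\subset B$ contains a rectifiable arc, there is an open relation in $X^{(1)}_\CC$ that has a formal solution over $B$ and no holonomic solution near $S$.
\item There is an open relation in $X^{(0)}_\CC$ that has a formal solution over $B$ and no holonomic solution on the complement of any closed set of zero $(2n-1)$--dimensional Hausdorff measure.
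\end{enumerate}
\end{proposition}

\begin{proof}
(1) Let the arc have length $l$, and let $\theta$ be a continuous function on $B$ with values $0$ and $3$ at its ends. The relation $|f-\theta|<1$, $|df|<1/l$ has the formal solution $(\theta,0)$. The values of a holonomic solution at the two ends would differ both by more and by less than $1$.

(2) Let $\theta:B\to[0,1]$ be continuous, with compact support and maximum $1$, and take the relation $|f-\theta|<1/3$. A solution off such a closed set is bounded, so it extends holomorphically to $B$ by Shiffman's theorem \cite{Sh}. The extension satisfies $|f-\theta|\le1/3$, which contradicts the maximum principle.
\end{proof}

In particular, Corollary \ref{cor:finite} is false for every adapted skeleton that has a stratum of positive dimension.

\section{Holomorphic holonomic approximation}\label{sec:approx}

In this section $J^m$ is the vector bundle of $m$--jets of holomorphic maps from $B$ to $\CC^\ell$, with a fixed continuous norm. The dimension $\ell$ is arbitrary. Our goal is Proposition \ref{prop:compact}.

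\subsection{Flattening a handle}\hfill

Fix an elementary pair $(K,L)$ and an open neighbourhood $O$ of $K$. Let $\phi$ be a function of the pair, with values in $[a,b]$, whose only critical point $o$ is nondegenerate of index $k$. Put $c=\phi(o)$, and choose $a_1\in(a,c)$ with $\{\phi\le a_1\}\subset O$. After a $C^2$--small perturbation we may assume that $\phi$ is real analytic near $\phi^{-1}([a_1,c])$.

Give $L\setminus\Int K$ the K\"ahler metric with potential $\phi$, and let $M$ be the stable manifold of $o$ for $\nabla\phi$. It is isotropic \cite[Lemma 2.21]{CE}, hence totally real, and it is real analytic near the compact $k$--disc $\Delta=M\cap\{\phi\ge a_1\}$. Let $\nu$ be the orthogonal complement of $TM\oplus iTM$. Complexify a real analytic chart of $M$ and a real analytic frame of $\nu$, both defined near $\Delta$. With the help of a holomorphic tubular neighbourhood, this gives holomorphic coordinates
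\[
(z,w)\in\CC^k\times\CC^{n-k},\qquad z=x+iy,\qquad v:=(y,w),
\]
near $\Delta$, in which $M=\{v=0\}$ and the $w$--directions span $\nu$ along $M$. We write $\varphi(x)=\phi|_M$. The case $k=0$, where $\Delta=\{o\}$, is included in all that follows.

\begin{lemma}\label{lem:normal}
Near $\Delta$ there are a holomorphic function $F$, real on $M$, and a smooth vector field $Z$ such that:
\begin{enumerate}
\item $q:=\phi-\re F$ and $dq$ vanish on $M$, and the Hessian of $q$ in $v$ is positive definite there;
\item $Z(\re F)\ge0$ and $Z(\im F)=\im F$, and $Zq>0$ off $M$.
\end{enumerate}
\end{lemma}

\begin{proof}
The gradient of $\phi$ is tangent to $M$, while $iTM$ and $\nu$ are orthogonal to $M$. Hence $\partial_v\phi=0$ on $M$. Extending $\varphi$ holomorphically, we get
\[
\phi-\re\varphi(z)=G_x(y)+\re C_x(y,w)+H_x(w)+\re A_x(w)+O(|v|^3).
\]
Here $G_x$ is a real quadratic form, $C_x$ is real linear in $y$ and complex linear in $w$, $H_x$ is Hermitian and $A_x$ is a complex quadratic form. The left hand side has the same Levi form as $\phi$. Its positivity gives $G_x>0$ and $H_x>0$, and the orthogonality of the $z$-- and $w$--directions gives $C_x=0$. At $o$ the form $H+\re A$ is positive, because $\nu_o$ is orthogonal to the negative eigenspace $T_oM$ of the Hessian of $\phi$.

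The coefficients of $A_x$ are real analytic. For small $e>0$ we may therefore put
\[
F=\varphi(z)+\frac{c-\varphi(z)}{c-\varphi(z)+e}\,A_z(w).
\]
The quadratic part of $q$ is
\[
G_x(y)+H_x(w)+\frac{e}{c-\varphi(x)+e}\,\re A_x(w).
\]
The fraction lies in $(0,1]$, so this form is positive on a neighbourhood of $o$ in $\Delta$ that does not depend on $e$. On the rest of $\Delta$ it is positive once $e$ is small. This proves (1).

The conditions in (2) are preserved by partitions of unity, so it is enough to construct $Z$ near each point of $\Delta$. We claim that there are local holomorphic coordinates $(\tilde z,w)$ with $M=\{\im\tilde z=0,\ w=0\}$ in which either $F=\tilde z_1$ or $F=c-\sum_j\tilde z_j^2$. Away from $o$ we have $d\varphi\ne0$, and $F$ can replace one of the $z_j$. Near $o$, the function $c-F$ is the product of $c-\varphi(z)$ and a holomorphic function equal to $1$ on $\{w=0\}$. We complexify real analytic Morse coordinates for $\varphi$ and multiply them by the square root of that function. This proves the claim.

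In these coordinates let $Z$ be the radial vector field in the variables $(\im\tilde z,w)$. Then $Z(\re F)$ is $0$ or $2|\im\tilde z|^2$, $Z(\im F)=\im F$, and $Zq=2q+O(|v|^3)$.
\end{proof}

\begin{lemma}\label{lem:flat}
There are a number $t_0\in(a_1,c)$, a Stein domain $L_0\prec L$ with $K\subset\Int L_0$, and a function $\psi$ of the pair $(K,L_0)$ such that:
\begin{enumerate}
\item the critical set of $\psi$ is the disc $D=M\cap\{\varphi\ge t_0\}$, and $\psi=0$ on $D$;
\item the set $S=\{\psi\le0\}$ satisfies $S\setminus O\subset D$, and $\psi=|v|^2$ near $S\setminus O$;
\item along $M$ near $D$ we have $\partial_v\psi=0$, the Hessian of $\psi$ in $v$ is positive definite, and $\psi|_M$ is a nondecreasing function of $\varphi$.
\end{enumerate}
\end{lemma}

\begin{proof}
For small $\rho>0$ let $T$ be the part of $\{\re F\ge a_1,\ q\le3\rho\}$ lying in a fixed small neighbourhood of $\Delta$. It is compact, it shrinks to $\Delta$ as $\rho\to0$, and its boundary lies in $\{\re F=a_1\}\cup\{q=3\rho\}$. Fix $t_1\in(c,b)$ and put $t_0=a_1+2\rho$. Take $\rho$ so small that
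\[
t_0<c,\qquad t_1+2\rho<b,\qquad \re F\le t_1-\rho\ \text{ on }T,\qquad\{\phi\le t_0+3\rho\}\subset O.
\]

Choose a smooth function $\gamma:\RR\to\RR$ with $\gamma(\xi)=\xi$ for $\xi\le-\rho/2$, $\gamma'>0$ for $\xi<0$, and $\gamma=0$ for $\xi\ge0$. Choose a smooth, convex, nondecreasing function $\beta$ that vanishes for $\xi\le-\rho$ and satisfies $2\beta\ge|\gamma''|$. Then
\[
u(\xi+i\eta)=\gamma(\xi)+\beta(\xi)\eta^2
\]
is subharmonic on $\CC$, and $u_\xi\ge0$, $\eta u_\eta\ge0$. Also $u=\xi$ for $\xi\le-\rho$, and $u\ge-\rho$ for $\xi\ge-\rho$. For $t\in[t_0,t_1]$ define
\[
\psi_t=u(F-t)+q\quad\text{on }T,\qquad\psi_t=\phi-t\quad\text{off }T.
\]
Near a point of $\partial T$ with $\re F-t<-\rho$ the two expressions agree. At any other point of $\partial T$ we have $q=3\rho$, and both expressions are at least $2\rho$. Therefore $\{\psi_t<2\rho\}$ is open, $\psi_t$ is spsh there and depends smoothly on $t$, and $\{\psi_t\le s\}$ is a compact subset of $\Int L$ for $s<2\rho$.

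We locate the critical points of $\psi_t$. Off $T$ there are none. On $T\setminus M$, Lemma \ref{lem:normal} gives
\[
Z\psi_t=u_\xi\,Z(\re F)+u_\eta\im F+Zq>0.
\]
On $T\cap M$ we have $\partial_v\psi_t=0$ and $\psi_t=\gamma(\varphi-t)$. So the critical set is $\{o\}\cup(M\cap\{\varphi\ge t\})$, and $\psi_t\le0$ on it. In particular all values in $(0,2\rho)$ are regular.

Let $s:[t_0,t_1]\to[\rho/2,\rho]$ be the increasing affine bijection, and put $L^t=\{\psi_t\le s(t)\}$. Since $\partial_t(\psi_t-s(t))<0$, the equation $\psi_t=s(t)$ defines $t$ as a smooth function without critical points on $L^{t_1}\setminus\Int L^{t_0}$. Its sublevel sets are the strongly pseudoconvex domains $L^t$. Moreover $L^{t_1}=\{\phi\le t_1+\rho\}\prec L$. By Lemma \ref{lem:pairs}, $L_0:=L^{t_0}$ is a Stein domain and $L_0\prec L$.

The function $\psi=\psi_{t_0}$ is a function of the pair $(K,L_0)$, and it satisfies (1) and (3). A point of $S\cap T$ with $\re F>t_0$ has $q=0$, so it lies in $D^\circ=M\cap\{\varphi>t_0\}$. All other points of $S$ lie in $\{\phi\le t_0+3\rho\}\subset O$. Hence $S\setminus O$ is a compact subset of $D^\circ$.

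It remains to arrange that $\psi=|v|^2$ near this set. Let $\chi_0(x)$ be a cutoff function with compact support in $D^\circ$, equal to $1$ near $S\setminus O$. For small $e>0$ let $\theta(v)$ be a cutoff function equal to $1$ near $0$, supported in $\{|v|<e\}$, with $|v||d\theta|+|v|^2|d^2\theta|<e$. A slowly varying function of $\log|v|$ will do. Replace $\psi$ by
\[
(1-\chi_0\theta)\psi+\chi_0\theta\,|v|^2 .
\]
Near $D^\circ$ both $\psi$ and $|v|^2$ are spsh and comparable to $|v|^2$, and their differentials are $O(|v|)$. The terms that involve derivatives of $\chi_0\theta$ thus contribute $O(e)$ to the Levi form, and $O(e|v|^2)$ to the derivative along the radial field $v\partial_v$. For small $e$ the new function is therefore spsh, with the same critical set and the same set $S$, and it still satisfies (3).
\end{proof}

\subsection{Corrugating the disc}\hfill

We need two constructions in the plane of the variable $\zeta=\xi+i\eta$. Let $\Gamma_N$ be the curve $\eta=\sin N\xi$. For a smooth function on $\Gamma_N$, we denote by
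\[
\partial_\zeta=(1+iN\cos N\xi)^{-1}\frac{d}{d\xi}
\]
its derivative with respect to $\zeta$ along the curve.

\begin{lemma}\label{lem:E}
There are smooth periodic functions $E=E_N$ on $\Gamma_N$, $N\ge1$, such that
\[
E=O(1),\qquad\partial_\zeta E=1+O(1/N),\qquad\partial_\zeta^jE=O(1/N)\quad(j\ge2),
\]
with constants that do not depend on $N$.
\end{lemma}

\begin{proof}
Fix a smooth function $\theta(\eta)$ equal to $0$ for $\eta\le-1/2$ and to $1$ for $\eta\ge1/2$. For each integer $l$, put $G=2\pi(l+\theta(\eta))/N$ on the ascending arc $|N\xi-2\pi l|\le\pi/2$, and $G=2\pi(l+1)/N$ on the next descending arc. Then $G$ is smooth, and $E=\zeta-G$ is periodic and bounded independently of $N$. Where $G$ is not locally constant we have $|\eta|\le1/2$ and
\[
\partial_\zeta=\Bigl(i+\frac{1}{N\sqrt{1-\eta^2}}\Bigr)^{-1}\frac{d}{d\eta}.
\]
Hence $\partial_\zeta^jG=O(1/N)$ for every $j\ge1$.
\end{proof}

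\begin{lemma}\label{lem:R}
For each $N$ there are smooth functions $\mu:[0,1]\to[0,1]$ and $R:\CC\times[0,1]\to[0,\infty)$, with $\mu(0)=0$ and $\mu(1)=1$, such that:
\begin{enumerate}
\item $R(\zeta,0)=\eta^2$, and $R-\eta^2$ is bounded together with each of its derivatives;
\item $R_{\xi\xi}+R_{\eta\eta}$ is bounded below by a positive constant;
\item $R_\eta(\zeta,s)=0$ exactly when $\eta=\mu(s)\sin N\xi$, and there $R=0$ and $R_{\eta\eta}>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $\mu=0$ on $[0,1/2]$. Take a smooth $\lambda:[0,1]\to[0,1]$ with $\lambda(0)=0$ and $\lambda=1$ on $[1/2,1]$. Let $\omega:\RR\to[0,1]$ be smooth, equal to $1$ on $[-1,1]$, supported in $[-4,4]$, with $|\omega'|\le1/2$. Put
\[
t=\eta-\mu(s)\,\omega(\eta)\sin N\xi .
\]
Then $t_\eta\ge1/2$, and $t=0$ exactly when $\eta=\mu(s)\sin N\xi$. The Laplacian of $t$ is bounded by some $C>0$ and vanishes where $|t|>5$.

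Let $\Theta$ be a smooth even function with $\Theta(0)=0$ and $\Theta''>0$, such that $\Theta'(t)=\kappa\sinh(8Ct)$ for $|t|\le5$ and $\Theta'(t)=2t$ for $|t|\ge6$. It exists if $\kappa>0$ is small. Define
\[
R=(1-\lambda(s))\,t^2+\lambda(s)\,\Theta(t).
\]
Property (3) is clear. Property (1) holds because $R-\eta^2$ is periodic in $\xi$ and independent of $\zeta$ for $|\eta|\ge6$. For $s\le1/2$ we have $t=\eta$, and the Laplacian of $R$ is at least $\inf\Theta''>0$. For $s\ge1/2$ it is at least
\[
\Theta''/4-|\Theta'|\,|t_{\xi\xi}+t_{\eta\eta}|\ge\Theta''/8 .\qedhere
\]
\end{proof}

The next Proposition is the key step. It approximates a section whose components of order less than $m$ vanish.

\begin{proposition}\label{prop:top}
Let $(K,L)$ be an elementary pair and $m\ge0$. Let $\tau$ be a continuous section of $J^m$ over $L$ that vanishes near $K$ and, if $m\ge1$, projects to zero in $J^{m-1}$. For every $\eps>0$ there are a Stein domain $K'\prec L$ such that $(K,K')$ is an elementary pair, and a map $f\in\calO(B)^\ell$ with $|j^mf-\tau|<\eps$ on $K'$.
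\end{proposition}

\begin{proof}
Apply Lemma \ref{lem:flat} with a neighbourhood $O$ of $K$ on which $\tau=0$. Choose a cutoff function $\chi=\chi_1(x)\chi_2(v)$, compactly supported in an open set where $\psi=|v|^2$, with $\chi_1=1$ near $S\setminus O$ and $\chi_2=1$ near $0$. We will fix a large $N$ first and a small $\delta>0$ afterwards.

\emph{Step 1: the corrugation.} Define
\[
\psi_\delta=|w|^2+\delta^2\sum_{j=1}^kR(z_j/\delta,\chi)
\]
near the support of $\chi$, and $\psi_\delta=\psi$ elsewhere. By Lemma \ref{lem:R}(1), the function $\psi_\delta$ is smooth and $\psi_\delta-\psi=O_N(\delta)$ in the $C^1$--norm. For the same reason, the terms of its Levi form in which $\chi$ is differentiated are $O_N(\delta)$. The remaining terms form a diagonal matrix that is uniformly positive by Lemma \ref{lem:R}(2). So $\psi_\delta$ is a function of the pair $(K,L_0)$ for small $\delta$.

Let $M_\delta$ be the graph
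\[
y_j=\delta\,\mu(\chi_1(x))\sin(Nx_j/\delta)\quad(1\le j\le k),\qquad w=0,
\]
and let $D_\delta$ be its part over $D$. Where $\chi_2$ is locally equal to $1$, Lemma \ref{lem:R}(3) shows that on the support of $\chi$ the derivative $\partial_v\psi_\delta$ vanishes only on $M_\delta$. There $\psi_\delta=0$, and the Hessian in $v$ is positive definite. On the rest of the support $|v|$ is bounded below, so $\psi_\delta>0$ and $d\psi_\delta\ne0$ for small $\delta$. Hence the critical set of $\psi_\delta$ is $D_\delta$, and
\[
S_\delta:=\{\psi_\delta\le0\}=(S\setminus D)\cup D_\delta .
\]
In particular $\{\psi_\delta\le s\}\prec L_0\prec L$ for all small $s>0$. Over $\{\chi_1=1\}$, the disc $D_\delta$ coincides with $(\delta\Gamma_N)^k\times\{0\}$.

\emph{Step 2: a solution along the corrugated disc.} Write $\partial^\alpha$ for the holomorphic partial derivatives in $(z,w)$, and $\tau_\alpha$, $|\alpha|=m$, for the corresponding components of $\tau$. On $D$ they are supported in $S\setminus O$. So we can approximate them on $D$, as closely as we like, by smooth maps $a_\alpha(x)$ with compact support in the interior of $\{\chi_1=1\}$. On $(\delta\Gamma_N)^k\times\CC^{n-k}$ put
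\[
Y=\bigl(\delta E(z_1/\delta),\dots,\delta E(z_k/\delta),w\bigr),\qquad
g=\sum_{|\alpha|=m}a_\alpha(x)\,\frac{Y^\alpha}{\alpha!}.
\]
This is a polynomial in $w$ whose coefficients are smooth functions on the totally real submanifold $(\delta\Gamma_N)^k\subset\CC^k$. By Borel's lemma, extend the coefficients so that their $\dbar$ vanishes to infinite order on that submanifold, and then cut off. We obtain a smooth map $g:B\to\CC^\ell$ such that $\dbar g$ vanishes to infinite order along $D_\delta$. Its support lies in a small neighbourhood of the part of $D_\delta$ over the supports of the $a_\alpha$.

Along $D_\delta$ the derivatives $\partial/\partial z_j$ of $g$ can be computed along the curves $\delta\Gamma_N$. There we have, for $|\beta|\le m$,
\[
\partial^\beta Y^\alpha=O_N(\delta^{m-|\beta|}),\qquad
\partial^\beta a_\alpha=O_N(\delta^{1-|\beta|})\quad\text{if }\beta\ne0 .
\]
The second estimate holds because $\partial/\partial z_j$ acts as $(1+iN\cos(Nx_j/\delta))^{-1}\partial/\partial x_j$. The first derivative is thus bounded, and each further one costs at most a factor $1/\delta$. By the Leibniz rule,
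\begin{align*}
\partial^\beta g&=O_N(\delta)&&\text{if }|\beta|<m,\\
\partial^\beta g&=\sum_{|\alpha|=m}a_\alpha\,\frac{\partial^\beta Y^\alpha}{\alpha!}+O_N(\delta)&&\text{if }|\beta|=m.
\end{align*}
Let $|\beta|=m$. At $w=0$, the derivative $\partial^\beta Y^\alpha$ vanishes unless $\alpha_j=\beta_j$ for all $j>k$. In that case
\[
\frac{\partial^\beta Y^\alpha}{\alpha!}=\prod_{j\le k}\frac{\partial_\zeta^{\beta_j}(E^{\alpha_j})}{\alpha_j!}(z_j/\delta).
\]
By Lemma \ref{lem:E} the factors are bounded independently of $N$. A factor is $1+O(1/N)$ if $\beta_j=\alpha_j$, and it is $O(1/N)$ if $\beta_j>\alpha_j$. When $\beta\ne\alpha$, the latter happens for some $j$. Therefore
\[
\partial^\beta g=a_\beta+O(1/N)+O_N(\delta)\qquad\text{on }D_\delta,\quad|\beta|=m.
\]
The disc $D_\delta$ converges to $D$ as $\delta\to0$, and both $g$ and $\tau$ vanish near $S\setminus D$. Choosing the $a_\alpha$, then $N$, and then $\delta$, we thus achieve that the section $(\partial^\beta g)_{|\beta|\le m}$ of $J^m$ is within $\eps/2$ of $\tau$ on $S_\delta$.

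\emph{Step 3: holomorphic approximation.} From now on $N$ and $\delta$ are fixed. For small $s>0$ the open set $\Omega_s=\{\psi_\delta<s\}$ is Stein. Its intersection with the support of $g$ lies within distance $O(\sqrt s)$ of $D_\delta$. Hence $\dbar g$ and each of its derivatives are $O(s^j)$ on $\Omega_s$, for every $j$.

By H\"ormander's theorem \cite[Chapter VIII, \S6]{De} there is a solution of $\dbar g_s=\dbar g$ on $\Omega_s$ with
\[
\|g_s\|_{L^2(\Omega_s)}\le C\,\|\dbar g\|_{L^2(\Omega_s)}.
\]
The constant does not depend on $s$, since one K\"ahler metric and one weight on $B$ serve for all the $\Omega_s\subset L$. The set $\Omega_s$ contains a ball of radius comparable to $s$ around each point of $S_\delta$. The interior estimates for $\dbar$ on these balls lose only a fixed power of $s$. So the derivatives of $g_s$ of order at most $m$ tend to zero uniformly on $S_\delta$ as $s\to0$.

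For small $s$, the holomorphic map $f=g-g_s$ therefore satisfies $|j^mf-\tau|<\eps$ on $S_\delta$. By continuity the same holds on $K'=\{\psi_\delta\le s'\}$ for some $0<s'<s$, and $K'\prec L$ by Step 1. By the Oka--Weil theorem on a slightly larger sublevel set, we can take $f\in\calO(B)^\ell$.

\emph{Step 4: the pair $(K,K')$ is elementary.} Let $\theta$ be a cutoff function equal to $1$ near $D_\delta$, supported in the coordinate neighbourhood and in $\Int K'\setminus K$. For small $\kappa>0$, the function $\psi_\delta+\kappa\theta\varphi(x)$ is a function of the pair $(K,K')$, and all its critical points are close to $D_\delta$. There its $v$--derivative vanishes only on $M_\delta$, where the Hessian in $v$ is positive definite. By Lemma \ref{lem:flat}(3) and Step 1, its restriction to $M_\delta$ is a function of $\varphi(x)$ with positive derivative. Since $\varphi$ has a single critical point, which is nondegenerate, so does $\psi_\delta+\kappa\theta\varphi$.
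\end{proof}

\subsection{Approximation over Stein domains}\hfill

\begin{lemma}\label{lem:allorders}
Proposition \ref{prop:top} holds for every continuous section $\tau$ of $J^m$ over $L$ that vanishes near $K$.
\end{lemma}

\begin{proof}
We use induction on $m$; the case $m=0$ is Proposition \ref{prop:top}. Let $\tau'$ be the projection of $\tau$ to $J^{m-1}$. Enlarge $K$ slightly to a Stein domain $K^+\succ K$ such that $(K^+,L)$ is elementary and $\tau=0$ near $K^+$. Given $\eps_1>0$, the inductive hypothesis gives $K_1\prec L$ with $(K^+,K_1)$ elementary, and $f_1\in\calO(B)^\ell$ with $|j^{m-1}f_1-\tau'|<\eps_1$ on $K_1$. By Lemma \ref{lem:pairs}, the pair $(K,K_1)$ is elementary.

Fix a continuous linear projection $\Pi$ of $J^m$ onto the kernel of $J^m\to J^{m-1}$. Fix also a function $\lambda:B\to[0,1]$ that is continuous, vanishes near $K$, and equals $1$ outside a compact subset of $\Int K^+$. Put $\tau_1=\lambda\,\Pi(\tau-j^mf_1)$. Where $\lambda\ne1$ we have $\tau=0$, and $|j^mf_1|\le C\eps_1$ by the Cauchy estimates. Hence
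\[
|\tau-j^mf_1-\tau_1|\le C'\eps_1\quad\text{on }K_1,
\]
with $C'$ independent of $\eps_1$ and $K_1$. Take $C'\eps_1<\eps/2$. Proposition \ref{prop:top}, applied to $(K,K_1)$, $\tau_1$ and $\eps/2$, gives $K'\prec K_1$ and a map $f_2$. Then $K'\prec L$, and $f=f_1+f_2$ is as required.
\end{proof}

\begin{remark}\label{rem:reductions}
Two elementary reductions will each be used twice.
\begin{enumerate}
\item Let $\sigma$ be a continuous section of $J^r$ over a compact set, holonomic near an $\calO(B)$--convex compact set $K$. By the Oka--Weil theorem and a cutoff, $\sigma$ is a uniform limit of sections $j^rf_0+\tau$ with $f_0\in\calO(B)^\ell$ and $\tau=0$ near $K$.
\item Over a compact set, a continuous family $\sigma_p$ is a uniform limit of finite sums $\sum_j\lambda_j(p)\sigma_{p_j}$, where $(\lambda_j)$ is a partition of unity on $P$. To approximate the family by holonomic ones, it is thus enough to approximate finitely many of its members at once. This amounts to increasing $\ell$.
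\end{enumerate}
\end{remark}

\begin{proposition}\label{prop:compact}
Let $L$ be a Stein domain and $K\subset\Int L$ an $\calO(B)$--convex compact set. Let $\sigma_p$ be a continuous family of sections of $J^r$ over $L$, each of them holonomic near $K$. For every $\eps>0$ there are a Stein domain $K'\prec L$ with $K\subset\Int K'$, and a continuous family $f_p\in\calO(B)^\ell$, such that $|j^rf_p-\sigma_p|<\eps$ on $K'$ for all $p\in P$.
\end{proposition}

\begin{proof}
By Remark \ref{rem:reductions}(2) we may consider a single section $\sigma$. Choose a Stein domain $K_0\subset\Int L$, with $K\subset\Int K_0$, near which $\sigma$ is holonomic. If $K_0\prec L$, take $K'=K_0$ and use the Oka--Weil theorem. Otherwise Lemma \ref{lem:pairs}(1) gives Stein domains $K_0=L_0\subset L_1\subset\dots\subset L_d=L$ whose consecutive pairs are elementary.

Suppose that $\sigma$ is holonomic near a Stein domain $K_j$ and that $(K_j,L_{j+1})$ is elementary, as is the case for $j=0$. Remark \ref{rem:reductions}(1) and Lemma \ref{lem:allorders} give $K_{j+1}\prec L_{j+1}$ containing $K_j$, and $f\in\calO(B)^\ell$ with $|j^rf-\sigma|<\eps/d$ on $K_{j+1}$. Using a cutoff function, change $\sigma$ by less than $\eps/d$ so that it equals $j^rf$ near $K_{j+1}$. If $j+1<d$, the pair $(K_{j+1},L_{j+2})$ is elementary by Lemma \ref{lem:pairs}(2), and we continue. After $d$ steps we take $K'=K_d$.
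\end{proof}

\section{Proofs of the Theorems}\label{sec:proofs}

We first reduce both Theorems to approximation in $J^r$. Theorem \ref{thm:skeleton} then follows by applying Proposition \ref{prop:compact} to a decreasing sequence of domains, and Theorem \ref{thm:arbitrary} by applying it to an increasing one.

\subsection{Reduction to trivial bundles}\hfill

\begin{lemma}\label{lem:linear}
Let $X\to B$ be a holomorphic submersion. There exist:
\begin{enumerate}
\item an open set $U\subset B\times\CC^\ell$ and a holomorphic submersion $\pi:U\to X$ over $B$ with a continuous section $\iota:X\to U$, which is holomorphic if $X$ is Stein;
\item a holomorphic map $\Lambda$, from a neighbourhood of the graph of $\pi$ in $U\times_BX$ to $U$, such that $\pi(\Lambda(u,x))=x$ and $\Lambda(u,\pi(u))=u$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $X$ is Stein, let $Y=X$. Otherwise let $\overline X$ be the conjugate complex manifold. The diagonal of $X\times\overline X$ is totally real, so it has a Stein neighbourhood $Y$ by Grauert's theorem \cite{Gra}. In both cases $Y$ is Stein, and there is a holomorphic submersion $Y\to X$ with a continuous section.

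A proper embedding of $Y$ in some $\CC^\ell$ realizes $Y$ as a closed submanifold of $B\times\CC^\ell$ over $B$. By Cartan's Theorem B, the vertical tangent bundle of $Y\to B$ has a holomorphic complement in $Y\times\CC^\ell$. Addition in $\CC^\ell$ identifies a neighbourhood of the zero section of this complement with a neighbourhood $U$ of $Y$, which can be taken Stein \cite[Chapter 3]{F17}. Let $\pi$ be the resulting retraction $U\to Y$ followed by $Y\to X$. This proves (1).

Since $U$ is Stein, $\ker d\pi$ has a holomorphic complement $H$ in $U\times\CC^\ell$. The map $H\ni(u,h)\mapsto(u,\pi(u+h))$ is biholomorphic from a neighbourhood of the zero section onto a neighbourhood of the graph of $\pi$. Put $\Lambda(u,\pi(u+h))=u+h$.
\end{proof}

We use the letters $\pi$ and $\Lambda$ also for the induced holomorphic maps of jets. Every continuous family $\sigma_p$ of sections of $X^{(r)}_\CC$ has a \emph{lift}, that is, a continuous family $\tilde\sigma_p$ of sections of $J^r$ with $\pi(\tilde\sigma_p)=\sigma_p$. In general we take $\tilde\sigma_p=\Lambda(c_p,\sigma_p)$, where $c_p(x)$ is the jet of the constant map through $\iota(\sigma_p^{(0)}(x))$, and $\sigma_p^{(0)}$ is the $0$--jet part of $\sigma_p$. If $X$ is Stein we take instead the image of $\sigma_p$ under $\iota$, which is holonomic wherever $\sigma_p$ is.

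\begin{lemma}\label{lem:transfer}
Let $\sigma$ be a family of formal solutions of an open relation $\calR$ over $B'$, with lift $\tilde\sigma$. There is a continuous function $\eps:B'\to(0,\infty)$ with the following property. Let $\Omega\subset B''\subset B'$ be open, and let $\tau_p$ be a continuous family of sections of $J^r$ over $B''$ that are holonomic on $\Omega$ and satisfy $|\tau_p-\tilde\sigma_p|<\eps$. Then $\sigma|_{B''}$ has a holonomization over $\Omega$.
\end{lemma}

\begin{proof}
Since $P$ is compact, there is a continuous function $\eps'>0$ on $B'$ such that, for every jet $j$ within $3\eps'(x)$ of $\tilde\sigma_p(x)$, the jet $\pi(j)$ is defined and $(p,\pi(j))\in\calR$. We have $\Lambda(\tilde\sigma_p,\sigma_p)=\tilde\sigma_p$. So we can choose $\eps\le\eps'$ such that $|\tau_p-\tilde\sigma_p|<\eps$ implies that
\[
\tau'_p:=\Lambda(\tau_p,\sigma_p)
\]
is defined and within $\eps'$ of $\tilde\sigma_p$. Note that $\pi(\tau_p')=\sigma_p$. On an open subset of $\Omega$ where $\sigma_p$ is holonomic or holomorphic, so is $\tau'_p$.

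Let $Q\subset P$ be the closed set of those $p$ for which $\sigma_p$ is holonomic on $\Omega$. In the Fr\'echet space of continuous sections of $J^r$ over $B''$, let $\mathcal C$ be the convex set of sections that are holonomic on $\Omega$ and have norm less than $2\eps'$ at every point. The map $p\mapsto\tau'_p-\tau_p$ takes $Q$ continuously into $\mathcal C$. By Dugundji's theorem \cite{Du} it extends to a continuous map $P\ni p\mapsto g_p\in\mathcal C$; if $Q=\emptyset$, we take $g_p=0$. Then
\[
\sigma_{p,t}=\pi\bigl((1-t)\,\tau'_p+t\,(\tau_p+g_p)\bigr)
\]
is a homotopy of formal solutions with the three properties of Definition \ref{def:hol}.
\end{proof}

\subsection{Construction of the universal skeleton}\hfill

\begin{proof}[Proof (of Theorem \ref{thm:skeleton})]
We prove both parts at once, taking $K=\emptyset$ for the first. For each $r$ and $\ell$, consider the continuous sections of $J^r$ over $L$ that vanish near $K$. They form a separable space in the uniform norm, and we choose a countable dense subset of it. Arrange all the chosen sections in a sequence $\tau_1,\tau_2,\dots$ in which each of them appears infinitely often, and let $r_j$ be the order of $\tau_j$.

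Put $L_0=L$. Proposition \ref{prop:compact} gives successively Stein domains $L_j\prec L_{j-1}$ with $K\subset\Int L_j$, and holomorphic maps $f_j$ on $B$ whose $r_j$--jets are within $1/j$ of $\tau_j$ on $L_j$. Let $\Sigma=\bigcap_jL_j$. Each $\tau_j$ is a uniform limit on $\Sigma$ of jets of holomorphic maps on $B$. By Remark \ref{rem:reductions} we conclude:
\begin{itemize}
\item[$(*)$] every continuous family of sections of $J^r$, defined near $\Sigma$ and holonomic near $K$, is a uniform limit on $P\times\Sigma$ of continuous families $j^rf_p$ with $f_p\in\calO(B)^\ell$.
\end{itemize}

Now let $\sigma$ be as in the statement. Its lift $\tilde\sigma$ is holonomic near $K$. Let $\eps$ be given by Lemma \ref{lem:transfer}. By $(*)$ there is a family $f_p$ with $|j^rf_p-\tilde\sigma_p|<\eps$ on $\Sigma$. Since $P$ is compact, the inequality holds on every small enough open neighbourhood $\Omega$ of $\Sigma$. Apply Lemma \ref{lem:transfer} with $B''=\Omega$ and $\tau_p=j^rf_p$.
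\end{proof}

\begin{remark}
For $K=\emptyset$ the set $\Sigma$ has covering dimension at most $n$, as a smooth skeleton does. Indeed, by $(*)$ every compact set $A\subset\Sigma$ is $\calO(B)$--convex. So $(A,\Sigma)$ is the intersection of a decreasing sequence of pairs of Stein domains. In each of them the larger domain is obtained from the smaller by attaching handles of index at most $n$. Hence $\check H^n(\Sigma;\mathbb Z)\to\check H^n(A;\mathbb Z)$ is onto for every $A$, and the claim follows from \cite[Chapter VIII]{HuW}.
\end{remark}

\subsection{Proof of the Theorem for Stein manifolds of arbitrary type}\hfill

The bound on $B\setminus\Omega$ comes from the following Lemma.

\begin{lemma}\label{lem:cut}
Let $(K,L)$ be a pair, $O$ an open neighbourhood of $K$, and $0<\eta<1$. There is an $\calO(B)$--convex compact set $A\subset L$ such that:
\begin{enumerate}
\item $A$ is the disjoint union of a compact set $A^0$ with $K\subset A^0\subset O$ and finitely many compact sets of diameter less than $\eta$;
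\item $L\setminus A$ is covered by finitely many balls whose radii satisfy $\sum_jr_j^{2n-1+\eta}<\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $g_1,\dots,g_l\in\calO(B)$ whose real parts are all negative on $K$, and such that at each point of $L\setminus O$ one of them is positive. Choose $g_{l+1},\dots,g_m\in\calO(B)$ such that two points of $L$ at which their real parts have the same signs are at distance less than $\eta$. For this, embed $B$ in a Euclidean space and take a fine grid of real hyperplanes. After adding small constants, $0$ is a regular value of every $\re g_j$.

Let $s>0$ be small. If $C$ is an $\calO(B)$--convex compact set and $g$ is holomorphic near $C$, then $C\cap\{|\re g|\ge s\}$ is $\calO(B)$--convex, by the theorems of Runge and Oka--Weil. In particular
\[
C=\{x\in L:|\re g_j(x)|\ge s\text{ for all }j\le l\}
\]
is $\calO(B)$--convex. The set $A^0=\{x\in L:\re g_j(x)\le-s\text{ for all }j\le l\}$ is open and closed in $C$, and $K\subset A^0\subset O$. For $j>l$ let $\tilde g_j$ be equal to $1$ near $A^0$ and to $g_j$ near $C\setminus A^0$. Then
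\[
A=\{x\in C:|\re\tilde g_j(x)|\ge s\text{ for all }j>l\}
\]
is $\calO(B)$--convex. Splitting $A\setminus A^0$ according to the signs of the $\re g_j$ gives (1). Finally, $L\setminus A$ lies in the union of the sets $L\cap\{|\re g_j|<s\}$. These are covered by $O(s^{1-2n})$ balls of radius $s$, which gives (2) for small $s$.
\end{proof}

\begin{proof}[Proof (of Theorem \ref{thm:arbitrary})]
Take $K=\emptyset$ unless we are in the situation of the last sentence of the statement. Let $\tilde\sigma$ be the lift of $\sigma$, which is holonomic near $K$, and let $\eps$ be given by Lemma \ref{lem:transfer}. Exhaust $B$ by Stein domains $L_i\subset\Int L_{i+1}$, $i\ge1$, with $K\subset\Int L_1$. Put $\eps_i=2^{-i-2}\min_{L_{i+1}}\eps$.

Starting from $A_0=K$ and $\tau^0=\tilde\sigma$, we construct Stein domains $K_i\prec L_i$, $\calO(B)$--convex compact sets $A_i$, and continuous families $\tau^i$ of sections of $J^r$ over $B$, such that:
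\begin{enumerate}
\item[(a)] $A_{i-1}\subset\Int K_i$ and $K_i\subset A_i\subset L_i$;
\item[(b)] $\tau^i$ is holonomic near $A_i$;
\item[(c)] $|\tau^i-\tau^{i-1}|<2\eps_i$, and $\tau^i=\tau^{i-1}$ outside $L_{i+1}$;
\item[(d)] $L_i\setminus A_i$ is covered by balls whose radii satisfy $\sum_jr_j^{2n-1+1/i}<1/i$.
\end{enumerate}

Assume that step $i-1$ has been done. Proposition \ref{prop:compact}, applied to $A_{i-1}\subset\Int L_i$, gives $K_i$ and a family $f_p$ with $|j^rf_p-\tau_p^{i-1}|<\eps_i$ on $K_i$. Using a cutoff function, change $\tau^{i-1}$ inside $L_i$, by less than $\eps_i$, into a family $\tau'$ that equals $j^rf_p$ on an open neighbourhood $O$ of $K_i$.

Let $A_i$ be given by Lemma \ref{lem:cut} for $(K_i,L_i)$, $O$ and a small $\eta<1/i$. Choose a point $x$ in each of the small pieces of $A_i$. Let $T_p$ be the polynomial of degree at most $r$ whose jet at $x$ is $\tau'_p(x)$, in a chart from a fixed finite family of relatively compact charts covering $L_i$. If $\eta$ is small enough, uniform continuity gives $|j^rT_p-\tau'_p|<\eps_i$ near the piece, for all $p$ and all pieces. Replace $\tau'_p$ by $j^rT_p$ near each piece, using cutoff functions with disjoint supports in $L_{i+1}\setminus A^0$. The result is $\tau^i$, and (a)--(d) hold.

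By (a), the set $\Omega=\bigcup_iK_i=\bigcup_iA_i$ is a shrinking of $B$ that contains $K$. By (c), the $\tau^i$ converge uniformly to a continuous family $\tau$ over $B$ with $|\tau-\tilde\sigma|<\eps$. By (b) and the Weierstrass convergence theorem, $\tau$ is holonomic on $\Omega$. Lemma \ref{lem:transfer} with $B''=B$ gives (1).

For $i\ge i_0$ we have $L_{i_0}\setminus\Omega\subset L_i\setminus A_i$. By (d), the set $L_{i_0}\setminus\Omega$ has zero Hausdorff measure in every dimension greater than $2n-1$. As $i_0$ is arbitrary, this gives (2).
\end{proof}

\section{Applications}\label{sec:applications}

The relations treated in \cite[Section 6]{GS} are complements of analytic sets. We can now also impose two-sided bounds on derivatives. We state three examples in the form given by Theorem \ref{thm:arbitrary}. Each has a parametric version, and a version for germs along the skeleton of Corollary \ref{cor:finite}. In all of them $\eps$ is any positive continuous function on $B$, and the shrinking $\Omega$ has a complement of Hausdorff dimension at most $2n-1$.

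\subsection{Almost isometric holomorphic immersions}

\begin{corollary}
Let $g$ be a continuous Hermitian metric on $B$, and let $(Y,g_Y)$ be a Hermitian manifold. Let $f_0:B\to Y$ be a continuous map covered by a fiberwise injective complex linear map $TB\to TY$. Then there are a shrinking $\Omega$ of $B$ and a holomorphic immersion $f:\Omega\to Y$, $\eps$--close to $f_0$, with
\[
(1-\eps)g<f^*g_Y<(1+\eps)g .
\]
\end{corollary}

\begin{proof}
We may assume $\eps<1$. The conditions define an open relation in the $1$--jets of $B\times Y\to B$. By polar decomposition the bundle map can be made isometric, and it is then a formal solution.
\end{proof}

\subsection{Closed forms}

\begin{corollary}
Let $\omega_0$ be a continuous $(k,0)$--form on $B$, $k\ge1$, and let $\eta$ be a closed holomorphic $k$--form on $B$. Then there are a shrinking $\Omega$ of $B$ and a holomorphic $(k-1)$--form $\alpha$ on $\Omega$ with $|\eta+d\alpha-\omega_0|<\eps$.
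\end{corollary}

\begin{proof}
The exterior derivative is given by a surjective vector bundle map from the $1$--jets of holomorphic $(k-1)$--forms onto $\Lambda^kT^*B$. A continuous preimage of $\omega_0-\eta$ is a formal solution of the required inequality.
\end{proof}

Thus every open pointwise condition met by some continuous $(k,0)$--form is met, on a shrinking, by a closed holomorphic form in the cohomology class of $\eta$.

\subsection{Distributions with almost prescribed curvature}\hfill

The \emph{curvature} of a holomorphic subbundle $\xi\subset TB$ is the map $\Lambda^2\xi\to TB/\xi$ induced by the Lie bracket.

\begin{corollary}
Let $\xi_0\subset TB$ be a continuous complex subbundle and $\Theta_0:\Lambda^2\xi_0\to TB/\xi_0$ a continuous complex linear bundle map. Then there is a holomorphic subbundle $\xi$ on a shrinking of $B$, with curvature $\Theta$, such that $(\xi,\Theta)$ is $\eps$--close to $(\xi_0,\Theta_0)$.
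\end{corollary}

\begin{proof}
Let $X$ be the Grassmann bundle of $TB$. Near a given point, write a subbundle as $dw=A(z,w)\,dz$ with $A=0$ at that point. Its curvature there is the antisymmetrization of $\partial A/\partial z$. So the curvature is a surjective affine function on each fiber of $X^{(1)}_\CC\to X$, and $(\xi_0,\Theta_0)$ comes from a continuous section of $X^{(1)}_\CC$. Apply Theorem \ref{thm:arbitrary} to a small neighbourhood of this section.
\end{proof}

For $\Theta_0=0$ this gives holomorphic distributions arbitrarily close to $\xi_0$ with arbitrarily small curvature. For $\xi_0$ of corank one and $\Theta_0$ nondegenerate it gives complex contact structures as in \cite{F20}, now with control of the curvature and on an open set of full measure.

\end{document}
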